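\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\newcommand{\rad}{\operatorname{rad}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\cO}{\mathcal O}
\newcommand{\fm}{\mathfrak m}
\newcommand{\Z}{\mathbb Z}
\newcommand{\tA}{\widetilde A}
\newcommand{\tB}{\widetilde B}
\newcommand{\tM}{\widetilde M}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Trace lattices and stable equivalences]
{Trace lattices and stable equivalences for algebras of dihedral,
semidihedral and quaternion type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The classifications of Erdmann's algebras up to derived equivalence and
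up to stable equivalence of Morita type have been incomplete because of
scalars in the defining relations. We complete both classifications,
over an algebraically closed field of any characteristic, and show that
they coincide. The main tool is the lattice of trace vectors of a
generically semisimple deformation.
\end{abstract}

\maketitle

\section{Introduction}

The algebras of dihedral, semidihedral and quaternion type classified by
K.~Erdmann \cite{Er} are tame symmetric algebras which include all tame
blocks of finite groups. T.~Holm \cite{Ho} showed that each of them is
derived equivalent to a member of a short list. Several families in this
list depend on scalars, and the problem is to decide which scalars give
equivalent algebras.

Holm and Zimmermann \cite{HZ} used generalized Reynolds ideals to
separate the scalars $c=0,1$ for algebras of dihedral and semidihedral
type with two simple modules, under parity assumptions. Zhou and
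Zimmermann \cite{ZZ} extended this to stable equivalences of Morita type
and dealt with the discrete parameters. Taillefer \cite{Ta} completed
the dihedral case and separated many further algebras of semidihedral
type by means of $HH^1$; Generalov and Zaikovskii \cite{GZ} compared the
two semidihedral families with equal parameters. For Brauer graph
algebras there are now general results \cite{CLLX}. For quaternion type,
Zimmermann \cite{Zi} studied whether a scalar can be distinguished from
zero. These invariants do not determine the scalars which vary
continuously, and neither does the restricted Lie structure on $HH^1$
\cite{BR}.

In this paper we settle all remaining cases. Throughout, $F$ is an
algebraically closed field of characteristic $p\ge0$.

\begin{theorem}\label{main}
Two algebras in Erdmann's classification of algebras of dihedral,
semidihedral and quaternion type over $F$ are stably equivalent of
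Morita type if and only if they are derived equivalent.
\end{theorem}

The next three theorems describe the classes. In each of them
\emph{equivalent} may be read in either sense. The algebras are defined
in Sections \ref{sec-one}--\ref{sec-three}. With two simple modules we
use one family $\Lambda^{k,s}(a,b,c)$, which specializes as follows:
\begin{align*}
D(2\mathcal B)^{k,s}(c)&=\Lambda^{k,s}(0,0,c),&
SD(2\mathcal B)_1^{k,s}(c)&=\Lambda^{k,s}(1,0,c),\\
SD(2\mathcal B)_2^{k,s}(c)&=\Lambda^{k,s}(0,1,c),&
Q(2\mathcal B)_1^{k,s}(a,c)&=\Lambda^{k,s}(a,1,c).
\end{align*}
If $ab\ne0$ and $(k,s)\ne(1,3)$, we may assume $a=b=1$. Put
$j(\lambda)=(\lambda^2-\lambda+1)^3/(\lambda^2(\lambda-1)^2)$.

\begin{theorem}\label{thm-two}
The algebras $\Lambda^{k,s}(a,b,c)$ and $\Lambda^{k',s'}(a',b',c')$ are
equivalent if and only if $\{k,s\}=\{k',s'\}$,
$a=0\Leftrightarrow a'=0$, $b=0\Leftrightarrow b'=0$, and the following
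conditions hold.
\begin{enumerate}
\item If $p=2$ and $ab=0$, then $c=0\Leftrightarrow c'=0$.
\item If $p=2$, $(k,s)\ne(1,3)$ and $a=b=a'=b'=1$, then
$$c^N=c'^N,\qquad N=\frac{4ks-3k-3s}{\gcd(k,s)},$$
except that there is no condition when $k=1$ and $s$ is even.
\item If $(k,s)=(1,3)$ and $ab\ne0$, then $j(ab^3)=j(a'b'^3)$, and for
$p=2$ also $c=0\Leftrightarrow c'=0$.
\end{enumerate}
\end{theorem}

Part (1) gives the inequivalences of \cite{HZ} without parity
assumptions; it overlaps with \cite{Ta}. The exception in (2) comes from
an explicit isomorphism (Lemma \ref{iso-two}). This case has to be
removed from the statements in \cite{Zi,Ta} which separate $c=0$ from
$c\ne0$.

\begin{theorem}\label{thm-one}
Let $p=2$ and $k\ge2$. The local algebras $L^k(a,b,c,d)$ and
$L^k(a',b',c',d')$ are equivalent if and only if they are isomorphic.
This happens if and only if, after possibly interchanging $(a,c)$ with
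$(b,d)$, there are $\lambda,\mu\in F^\times$ with
\begin{equation}\label{scale1}
(a',b',c',d')=(\lambda\mu)^{-k}(\lambda^3a,\mu^3b,\lambda^2c,\mu^2d).
\end{equation}
\end{theorem}

For instance, $SD(1\mathcal A)_2^k(c,1)=L^k(1,0,c,1)$ has the complete
invariant $c^{5k-6}$. This answers a question left open in \cite{Ta}.

\begin{theorem}\label{thm-three}
The algebras $Q(3\mathcal A)_1^{2,2}(d)$ and
$Q(3\mathcal A)_1^{2,2}(d')$ are equivalent if and only if $j(d)=j(d')$.
\end{theorem}

For quaternion type with two simple modules and the parameters of
blocks, isomorphisms are studied in \cite{EEKLS}, where the same roots
of unity appear. In characteristic zero the algebras with a
$j$-invariant arise from curve singularities \cite{BIKR}; see \cite{Zh}
for derived equivalences in that setting. We know of no earlier result
determining these scalars under stable equivalence of Morita type.

Our method is to deform an algebra to an order with semisimple generic
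fibre. A stable equivalence of Morita type deforms with it. Up to one
exceptional symmetry, it preserves the lattice of trace vectors, and we
recover the algebra from this lattice. The passage from stable
equivalences to perfect isometries follows Brou\'e \cite{Br} and Kessar
and Linckelmann \cite{KL}. Recovering orders from such data is inspired
by Eisele \cite{Ei}. The exceptional symmetry is realized by deforming a
twist of the kind constructed by Dugas \cite{Du} and Li and Liu
\cite{LL}. We make no claim about stable equivalences which are not of
Morita type.

\section{Trace lattices}

All $F$-algebras denoted by $A$ or $B$ are basic, indecomposable,
symmetric and not simple. Paths are composed from left to right. Derived
equivalent algebras of this kind are stably equivalent of Morita type
\cite{Ri2}. We start from the following known facts.

\begin{prop}[\cite{Ho}, {\cite[Theorem 7.1]{ZZ}}]\label{known}
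Every algebra in Erdmann's classification is derived equivalent to a
member of Holm's list. Two members which are stably equivalent of Morita
type have the same type and the same number of simple modules. They are
derived equivalent, except possibly when both are of the form $L^k$ with
the same $k$ and $p=2$, or $\Lambda^{k,s}$ with the same $\{k,s\}$, or
$Q(3\mathcal A)_1^{2,2}$. If $p=2$ and $ab=0$, then
$\Lambda^{1,3}(a,b,0)$ and $\Lambda^{1,3}(a,b,1)$ are not stably
equivalent of Morita type.
\end{prop}

We count $Q(2\mathcal A)^2(c)=\Lambda^{2,2}(1,1,c)$ as a member of the
list. Its stable Grothendieck group $(\Z/4)^2$, together with the
dimension $4$ of its center modulo the socle, separates it from the
other families of quaternion type. Both are stable invariants
\cite[Section 1]{ZZ}.

\subsection{Lifting stable equivalences}

Let $\cO$ be a power series ring over $F$ in finitely many variables,
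$\fm$ its maximal ideal, and $K$ an algebraic closure of its field of
fractions. A \emph{deformation} of $A$ is an $\cO$-algebra $\tA$, free
of finite rank, with $\tA/\fm\tA=A$.

An $A$-$B$-bimodule $M$ induces a stable equivalence of Morita type if
and only if it satisfies the following condition.
\begin{itemize}
\item[$(*)$] $M$ is finitely generated projective on each side, and the
bimodule maps $B\to\End_A(M)^{\rm op}$ and $A\to\End_B(M)$ are split
injective with projective cokernels.
\end{itemize}
Indeed, the targets are $M^*\otimes_AM$ and $M\otimes_BM^*$, so $(*)$ is
sufficient. It is necessary because the two maps are units of
adjunctions which induce equivalences of stable bimodule categories, and
$A$, $B$ are indecomposable non-projective bimodules.

\begin{lemma}\label{lift}
If $M$ satisfies $(*)$ and $\tA$ is a deformation of $A$, then there are
a deformation $\tB$ of $B$ and an $\tA$-$\tB$-bimodule $\tM$ which lifts
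$M$ and satisfies $(*)$.
\end{lemma}

\begin{proof}
Lift $M$ to a projective $\tA$-module $\tM$. Then
$\widetilde E=\End_{\tA}(\tM)^{\rm op}$ is a deformation of
$E=\End_A(M)^{\rm op}\supseteq B$. Suppose $B$ has been lifted to a
subalgebra of $\widetilde E/\fm^n\widetilde E$ which is a direct summand
as an $\cO$-module. Lift this to a module summand $N\ni1$ of
$\widetilde E/\fm^{n+1}\widetilde E$. Multiplication on $N$, taken
modulo $N$, is a Hochschild $2$-cocycle of $B$ with values in
$(E/B)\otimes\fm^n/\fm^{n+1}$. This bimodule is projective, hence
injective. So the cocycle is the coboundary of some $f$, and
$\{m-f(m):m\in N\}$ is a subalgebra. In the limit we obtain $\tB$.
Condition $(*)$ follows because an $\cO$-free module is projective
whenever its reduction is.
\end{proof}

\subsection{The invariant}

Call $\tA$ \emph{separable} if $K\tA$ is semisimple. Let $X_A$ be its
set of irreducible characters and $D_A$ its decomposition matrix, so
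that $C=D_A^TD_A$ is the Cartan matrix. Put
$$\tr(m)=(\chi(m))_{\chi\in X_A},\qquad V_A=\tr(\tA)\subseteq K^{X_A},
\qquad \mathcal L_A=\ker D_A^T\subseteq\Z^{X_A}.$$
We call $V_A$ the \emph{trace lattice}. If $D_A^T$ is surjective, then
orthogonal projection identifies the stable Grothendieck group
$\operatorname{coker}C$ with $\mathcal L_A^*/\mathcal L_A$. Write $[M]$
for the map of stable Grothendieck groups induced by $\Hom_A(M,-)$. A
\emph{signed bijection} is an isometry $\Z^{X_A}\to\Z^{X_B}$.

\begin{prop}\label{invariant}
In Lemma \ref{lift}, suppose that $\tA$ is separable, that $D_A^T$ is
surjective, and that $A$ and $B$ have the same non-singular Cartan
matrix $C$. Then $\tB$ is separable, $|X_A|=|X_B|$, and $\tM$ induces an
isometry $\Theta:\mathcal L_A\to\mathcal L_B$ which acts as $[M]$ on
$\operatorname{coker}C$. Moreover:
\begin{enumerate}
\item If a signed bijection $I$ maps $\mathcal L_A$ onto $\mathcal L_B$,
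then $D_B=ID_AU$ for an integral matrix $U$ with $U^TCU=C$.
\item If $I$ extends $\Theta$, then $V_B=IV_A$.
\end{enumerate}
\end{prop}

\begin{proof}
The bimodule $K\tB$ is a summand of
$\Hom_{K\tA}(K\tM,K\tA)\otimes_{K\tA}K\tM$. This is projective, since
$K\tA$ is separable and both factors are projective over $K\tB$. So
$K\tB$ is semisimple.

Let $\Theta$ be the matrix of multiplicities of the simple bimodules in
$K\tM$, with rows indexed by $X_B$. By $(*)$ there are integral matrices
$Y_i$ with
\begin{align*}
\Theta D_A&=D_BY_1,&\Theta^T\Theta&=1+D_AY_3D_A^T,\\
\Theta^TD_B&=D_AY_2,&\Theta\Theta^T&=1+D_BY_4D_B^T.
\end{align*}
Hence $\Theta$ and $\Theta^T$ restrict to inverse isometries between
$\mathcal L_A$ and $\mathcal L_B$, and $\Theta$ induces $[M]$. Comparing
ranks gives $|X_A|=|X_B|$. The lattice spanned by the columns of $D_B$
has discriminant $\det C$, as does its orthogonal complement
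$\mathcal L_B\cong\mathcal L_A$. It is therefore primitive. Thus $D_B^T$
is surjective, and (1) follows by taking orthogonal complements.

For $m\in\tA$, the Hattori--Stallings trace of $m$ on the projective
$\tB$-module $\tM$ has trace vector $\Theta\tr(m)$. So
$\Theta V_A\subseteq V_B$. In (2), the matrix $\Theta-I$ kills
$\mathcal L_A$ and its transpose kills $\mathcal L_B$. Hence
$\Theta-I=D_BYD_A^T$ with $Y$ integral. The entries of $D_A^T\tr(m)$ are
traces of $m$ on projective $\tA$-modules, so they lie in $\cO$. The
columns of $D_B$ are trace vectors of idempotents. Thus
$IV_A\subseteq V_B$, and the reverse inclusion follows by symmetry.
\end{proof}

In each case below $A/[A,A]$ is spanned by $|X_A|$ elements. Their trace
vectors are then an $\cO$-basis of $V_A$, and $V_A/\fm V_A=A/[A,A]$. As
$A$ is symmetric and connected, generators of the socles of the $e_iA$
have non-zero, proportional classes in $A/[A,A]$.

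\begin{lemma}\label{recognize}
In this situation, suppose $D_A=D_B$ and $V_A=V_B$. A homomorphism
$\tA\to\tB$ which preserves trace vectors induces an isomorphism
$A\cong B$.
\end{lemma}

\begin{proof}
A non-zero kernel of $A\to B$ would contain the socle of some $e_iA$. A
lift of its generator would have trace vector in $\fm V_B=\fm V_A$,
which is impossible. The dimensions of $A$ and $B$ agree.
\end{proof}

\subsection{Tilting complexes}\label{tilting}

Let $T$ be a tilting complex over $B$ and $B'=\End(T)$. Let the columns
of $U'$ be the classes of its summands in terms of the indecomposable
projectives. By \cite{Ri1}, $T$ lifts to a tilting complex over $\tB$
whose endomorphism ring is a deformation of $B'$. Over $K$ this gives a
signed bijection $I'$ of characters with $D_{B'}=I'D_BU'$. Alternating
sums of traces, taken in both directions, give $V_{B'}=I'V_B$.

Suppose now that Proposition \ref{invariant}(2) applies and that
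$U^{-1}$ is a product of base changes $U'$ arising successively in this
way. We then reach an algebra $B'$, derived equivalent to $B$, with
$D_{B'}=D_A$ and $V_{B'}=V_A$ after renumbering the characters. No signs
remain, since decomposition matrices are non-negative without zero rows.

Apart from shifts, we only use the usual mutations, in which $P_i=e_iB$
is replaced by the cone of its minimal left approximation by the other
projectives. To identify $\End(T)$ we exhibit radical elements
satisfying the expected relations. Each time, the expected socle element
at an unchanged vertex is a non-zero socle element of $B$, so its
alternating trace in $B/[B,B]$ is non-zero. Hence no socle element is
killed and the homomorphism is injective. The Euler form gives equality
of dimensions.

\section{Matrices, isometries and a twist}

\subsection{Pairs of matrices}

Let $k\ge1$. Suppose that $\nu,t_1,\dots,t_{k-1}$ are among the
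variables of $\cO$, and that $0\ne\nu'\in\fm$ involves none of them. Put
\begin{gather*}
\varphi(T)=\prod_i(T-t_i),\qquad t=(t_i)\in K^{k-1},\\
R=\cO[t]\cong\cO[T]/(\varphi),\qquad\Delta=t(t-\nu\nu').
\end{gather*}
For $m\in K^4\times M_2(K)^{k-1}$, call the component in $K^4$ its
\emph{linear part}. Let $\Tr m,\det m\in K^{k-1}$ be computed in the
matrix components, and let $\tr m$ consist of the linear part and
$\Tr m$. A pair $x,y$ is \emph{standard} if
$$(\Tr x,\Tr y,\Tr xy,\det x,\det y)=(\nu,\nu',t,0,0).$$

\begin{lemma}\label{matrices}
Let $\Gamma_0\subseteq K^4\times M_2(K)^{k-1}$ be the $\cO$-algebra
generated by a standard pair $x,y$. Assume that the linear part embeds
its abelianization in $K^4$.
\begin{enumerate}
\item The elements of $\tr\Gamma_0$ with zero linear part form
$\Delta R$.
\item Let $\Gamma$ be an $\cO$-subalgebra of $K^4\times M_2(K)^{k-1}$
with $\tr\Gamma\subseteq\tr\Gamma_0$, and let $x',y'\in\Gamma$ have the
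same linear parts as $x,y$. Then $\Gamma$ contains a standard pair
$x'',y''$ with these linear parts. If $\det y'=0$, we can choose
$y''\in\Gamma y'$.
\end{enumerate}
\end{lemma}

\begin{proof}
We may assume $k\ge2$, so $R$ is a complete local Cohen--Macaulay ring.

(1) The matrix components of $\Gamma_0$ lie in $R+Rx+Ry+Rxy$. The
elements with zero linear part form the ideal generated by $[x,y]$. The
traces of $[x,y]$, $[x,y]x$ and $[x,y]y$ vanish, and
$\Tr([x,y](xy)^{i+1})=t^i\Delta$.

(2) Denote the five invariants of $x',y'$ by
$\tau_1,\tau_2,\tau,d_1,d_2$. By (1), a word in $x',y'$ and the same
word in $x,y$ have traces congruent modulo $\Delta R$. By the
Cayley--Hamilton theorem,
$$d_1\Tr m=\tau_1\Tr(x'm)-\Tr(x'^2m)\in\Delta R\qquad(m=x',y').$$
The ideal $(\Delta,\tau_1,\tau_2)=(\Delta,\nu,\nu')$ has height $3$, so
$\tau_1,\tau_2$ is a regular sequence in $R$. Both multiply $d_1/\Delta$
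into $R$, whence $d_1\in\Delta R$. Similarly $d_2\in\Delta R$.

Put $\kappa=[x',y']$. Then $\Tr\kappa=\Tr\kappa x'=\Tr\kappa y'=0$, and
$$\Delta':=\Tr(\kappa x'y')=-\det\kappa
=\tau^2-\tau_1\tau_2\tau+\tau_1^2d_2+\tau_2^2d_1-4d_1d_2$$
lies in $\Delta(1+\rad R)$. We have
$\kappa x'y'+y'x'\kappa=\tau\kappa$, and $\cO[\tau]=R$ by Nakayama's
lemma. Hence $R\kappa\subseteq\Gamma$.

All of this applies to any pair with the given linear parts. So we can
make the following substitutions in turn, with suitable $r\in R$:
$$\begin{array}{l|l|l}
\text{substitution}&\text{effect}&\text{result}\\ \hline
y'\mapsto(1+r\kappa x')y'&\tau_2\mapsto\tau_2+r\Delta'&\tau_2=\nu'\\
x'\mapsto x'+r\kappa x'y'&\tau_1\mapsto\tau_1+r\Delta'&\tau_1=\nu\\
y'\mapsto y'+r\kappa x'&d_2\mapsto d_2-(r+d_1r^2)\Delta'&d_2=0\\
x'\mapsto x'+r\kappa y'&d_1\mapsto d_1+r\Delta'&d_1=0\\
x'\mapsto(1+r\kappa)x'&\tau\mapsto\tau+r\Delta'&\tau=t
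\end{array}$$
Each step preserves the earlier results. The third uses Hensel's lemma,
and is omitted if $\det y'=0$.
\end{proof}

\subsection{Isometries}

Let $X$ consist of symbols $\chi_1,\dots,\chi_4$, $\psi_i$
($1\le i<k$) and $\zeta_j$ ($1\le j<s$), forming an orthonormal basis of
$\Z^X$. Put
$$r_1=\chi_1-\chi_2,\quad r_2=\chi_3-\chi_4,\quad
v_i=\chi_1+\chi_3-\psi_i,\quad w_j=-\chi_2+\chi_3-\zeta_j.$$
For $s\ge2$ let $\mathcal L^{k,s}$ be their span, and put $r=r_1-r_2$.
For $k\ge2$, omitting the $\zeta_j$, let $\mathcal L^k$ be the span of
$r_1,r_2$, the $v_i$ and $\chi_1-\chi_3$, and put
$r=\chi_1+\chi_2-\chi_3-\chi_4$. In both cases the reflection $\rho$ in
$r$ preserves the lattice.

\begin{lemma}\label{isometries}
Let $\Theta$ be an isometry from $\mathcal L^{k,s}$ or $\mathcal L^k$
onto a primitive sublattice of $\Z^X$. Then $\Theta=I$ or
$\Theta=I\rho$ for a signed bijection $I$. For $\mathcal L^{1,s}$ we can
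take $\Theta=I$.
\end{lemma}

\begin{proof}
The lattice has no vector of norm $1$. By primitivity its image does not
contain twice such a vector. So $\Theta r_1,\Theta r_2$ have disjoint
supports, and we may assume that $\Theta$ fixes $r_1,r_2$. Every
$v\in\{v_i,w_j\}$ has norm $3$ and inner product $1$ with $r_1$ and
$r_2$. Therefore $\Theta v=p_v+q_v+f_v$, where
$p_v\in\{\chi_1,-\chi_2\}$, $q_v\in\{\chi_3,-\chi_4\}$, and $f_v$ is a
further signed basis vector.

Two such vectors $v\ne v'$ have inner product $2$ if they are of the
same kind, and $1$ otherwise. Suppose $f_v=f_{v'}$. Then either
$\pm\Theta(v-v')$ is $\chi_1+\chi_2$ or $\chi_3+\chi_4$, or
$\Theta(v+v')=r_1+r_2+2f_v$. If $f_v=-f_{v'}$, then
$\Theta(v-v')=2f_v$. All these contradict the first paragraph, so the
$f_v$ are orthogonal. Thus $(p_v,q_v)$ depends only on the kind of $v$,
and the two kinds differ in exactly one entry.

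For $\mathcal L^{k,s}$, if they differ in $p_v$, or only one kind
occurs, then $\Theta$ extends to a signed bijection. Otherwise
$\Theta\rho$ does, since $\rho$ interchanges $r_1,r_2$ and fixes all
$v_i,w_j$. For $\mathcal L^k$ we may assume that $\Theta$ fixes
$r_1,r_2$ and the $v_i$. Inner products show that
$\Theta(\chi_1-\chi_3)$ is $\chi_1-\chi_3$ or $\chi_4-\chi_2$, so
$\Theta$ is $1$ or $\rho$.
\end{proof}

In our applications $r$ is congruent modulo $2$ to the first column
$\Phi_1$ of $D_A$. Then $r/2$ is the projection of the integral vector
$(r+\Phi_1)/2$. Hence $\rho$ acts on $\operatorname{coker}C$ as the
involution
$$\sigma:\quad[S_1]\mapsto[S_1]-\tfrac12[P_1],\qquad
[S_i]\mapsto[S_i]\quad(i\ne1),$$
where the $S_i$ are the simple modules and $\frac12[P_1]$ is formed in
the Grothendieck group of all modules.

\subsection{A twist}

Let $A_0$ be a symmetric algebra given by a quiver with relations over
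the prime field $F_0$. Let $e=e_1$, let $x$ be a loop at $1$ with
$x^2=0$, and put $\Sigma=F_0[x]$. Assume that $A_0e$ and $eA_0$ are free
over $\Sigma$, and that
\begin{equation}\label{spherical}
eA_0e\cong\Sigma\oplus\Sigma\oplus(\text{free})
\quad\text{as $\Sigma$-$\Sigma$-bimodules}.
\end{equation}
Let $\mathcal A$ be an algebra, free over a polynomial ring over $F_0$,
which specializes to $A_0$ at the origin. Assume that it is graded by an
abelian group, with homogeneous vertices, arrows and variables, and that
some rational-valued homomorphism on this group is negative on the
degrees of the variables.

\begin{lemma}\label{twist}
There is another such graded algebra $\mathcal B$, specializing to $A_0$
at the origin, and an $\mathcal A$-$\mathcal B$-bimodule whose
specialization $M$ at any $F$-point satisfies $(*)$ and $[M]=\sigma$.
Moreover, $Me$ and $eM$ are sums of copies of the left and right
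projective modules at the vertex $1$.
\end{lemma}

\begin{proof}
Put $H=A_0e\otimes_\Sigma eA_0$, a self-dual bimodule, and let $Y$ be
the complex $H\to A_0$ given by multiplication. Both $Y\otimes_{A_0}Y^*$
and $Y^*\otimes_{A_0}Y$ have the form
$$H\longrightarrow A_0\oplus(H\otimes_{A_0}H)\longrightarrow H.$$
The functors given by $A_0e$ and $eA_0$ are biadjoint. The triangle
identities show that the first map is split injective and the second
split surjective. By \eqref{spherical}, $H\otimes_{A_0}H$ is $H\oplus H$
plus a projective bimodule. So the homology is $A_0$ plus a projective
bimodule, and $Y$ is stably invertible.

The embedding $\Sigma\to\Sigma\otimes\Sigma$,
$1\mapsto x\otimes1+1\otimes x$, embeds $H$ in $A_0e\otimes eA_0$. Let
$M_0$ be the cokernel of $H\to A_0\oplus(A_0e\otimes eA_0)$. It is
graded, projective on each side, and stably isomorphic to $Y$, so it
satisfies $(*)$. It induces $\sigma$, since
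$[H\otimes_{A_0}S_1]=\frac12[P_1]$, and $M_0e$ and $eM_0$ are as stated.

Now apply the proof of Lemma \ref{lift} to $M_0$ and $\mathcal A$, with
homogeneous choices. It terminates because the degrees of the variables
are negative. Condition $(*)$ holds over the polynomial ring by the
graded Nakayama lemma. This condition, and the multiplicities in the
one-sided projective decompositions, persist under specialization.
\end{proof}

\section{Algebras with one simple module}\label{sec-one}

Let $k\ge2$. The algebra $L^k(a,b,c,d)$ is the quotient of
$F\langle\!\langle x,y\rangle\!\rangle$ by the closed ideal of relations
$$x^2=(a+cx)y(xy)^{k-1},\qquad y^2=(b+dy)x(yx)^{k-1},\qquad
(xy)^k=(yx)^k.$$
These are Erdmann's non-commutative local algebras; the type is
dihedral, semidihedral or quaternion according as none, one or both of
$a,b$ are non-zero. We assume $p=2$ in this section.

\subsection{Bases and isomorphisms}

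Substituting the relations into each other gives
$x^2y=xy^2=yx^2=y^2x=0$. The alternating words of length less than $2k$,
together with $\omega=(xy)^k$, form a basis. The commutator quotient is
spanned by the $k+3$ elements $1,x,y,(xy)^i$ ($1\le i\le k$). Write
$x^*=y(xy)^{k-1}$.

\begin{lemma}\label{iso-one}
Suppose that generators $x',y'$ of $L^k(a,b,c,d)$ satisfy the relations
with parameters $a',b',c',d'$. After possibly interchanging $x$ and $y$,
we have $x'\equiv\lambda x$ and $y'\equiv\mu y$ modulo $\rad^2$, and
\eqref{scale1} holds.
\end{lemma}

\begin{proof}
The first assertion follows from $x'^2,y'^2\in\rad^3$. Rescaling the
generators has the effect \eqref{scale1}, so assume $\lambda=\mu=1$. The
element $z=xy+yx$ is central, and the algebra is free over $F[z]/(z^k)$
with basis $1,x,y,xy$. Write $x'=h+fx+ry+gxy$, with $h,r,f-1$ divisible
by $z$. Then
$$x'^2=x^2+(h^2+frz)+gz(fx+ry+gxy).$$
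This lies in $Fx^*+F\omega$, so its $x$-coefficient $gzf$ vanishes.
Hence $gz=0$, and comparison of the other coefficients gives
$x'^2=x^2$. Also $x'\equiv x+h_1z$ and similarly $y'\equiv y+h_2z$
modulo $\rad^3$, with $h_i\in F$. Thus
$y'(x'y')^{k-1}=x^*+2h_2\omega=x^*$ and $(x'y')^k=\omega$. It follows
that $a'=a$ and $c'=c$. The same argument applies to $y'$.
\end{proof}

\subsection{The deformation}

Let $A=L^k(a,b,c,d)$ and $\cO=F[[\nu,\nu',t_1,\dots,t_{k-1}]]$. Define
$\tA$, again as a quotient of the completed free algebra, by
\begin{gather*}
x^2=\nu x+(a+cx)y\varphi(xy),\qquad y^2=\nu'y+(b+dy)x\varphi(yx),\\
xy\varphi(xy)=yx\varphi(yx).
\end{gather*}
It is generated by $4k$ elements over $\cO$. A standard pair of matrices
satisfies these relations, since $y\varphi(xy)=x\varphi(yx)=0$. This
gives $k-1$ irreducible characters $\psi_i$ of degree $2$.

The abelianization of $\tA$ is a complete intersection with reduction
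$F[x,y]/(x^2,y^2)$, so it is free of rank $4$. It has four distinct
characters $\chi_1,\dots,\chi_4$. To see this, specialize $t_i=0$,
$\nu=\nu'=\pi$, and put $x=\pi X$, $y=\pi Y$. The equations become
$X^2\equiv X$ and $Y^2\equiv Y$ modulo $\pi$, and Hensel's lemma
applies. Counting dimensions shows that $\tA$ is a separable deformation
with $\mathcal L_A=\mathcal L^k$, and Lemma \ref{matrices} applies to
$\Gamma_0=\tA$.

\subsection{Proof of Theorem \ref{thm-one}}

Let $M$ be a stable equivalence of Morita type between $A$ and
$B=L^k(a',b',c',d')$. By Lemma \ref{iso-one} it suffices to show
$A\cong B$. Here $\operatorname{coker}C=\Z/4k$ and
$\sigma=1-2k\ne\pm1$. By Proposition \ref{invariant} and Lemma
\ref{isometries}, either $[M]=\pm1$ and $\Theta$ extends to a signed
bijection, or $[M]=\pm\sigma$.

\subsubsection{Case $[M]=\pm1$}\label{plain-one}
We may assume $D_A=D_B$ and $V_A=V_B$. Choose $x',y'\in\tB$ with the
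trace vectors of $x,y$. By Lemma \ref{matrices} we may take them to be a
standard pair. They lie in the radical and satisfy the relations of
$\tA$ in every irreducible representation. Lemma \ref{recognize} gives
$A\cong B$.

\subsubsection{Case $[M]=\pm\sigma$}
It suffices to find a stable autoequivalence of Morita type of $A$
inducing $\sigma$, and to compose $M$ with it. Let $A_0=L^k(0,0,0,0)$.
Condition \eqref{spherical} holds: the two copies of $\Sigma$ are
generated by $1$ and $x^*$, and the free summands by the other words
beginning and ending with $y$. Let $\mathcal A$ be the family over
$F_0[a,b,c,d]$, graded by $\deg x=(1,0)$ and $\deg y=(0,1)$. The degrees
of $a,b,c,d$ are
$$(3-k,-k),\quad(-k,3-k),\quad(2-k,-k),\quad(-k,2-k).$$

Take $\mathcal B$ from Lemma \ref{twist} and lift $x,y$ homogeneously.
The basis words have degrees $(i,j)$ with $|i-j|\le1$ and $i,j\le k$.
Comparing degrees gives $(xy)^k=(yx)^k$ and
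$x^2=p_1ax^*+p_3c\,\omega$ in $\mathcal B$, and similarly for $y^2$.
Indeed, a product of variables could occur only for $k=2$, as a
quadratic monomial in $a,b$ of degree $(0,-2)$ or $(-2,0)$, and there is
none. So $\mathcal B=L^k(p_1a,p_2b,p_3c,p_4d)$ with $p_i\in F_0$.

Suppose $p_i=0$. Let $A_1$ be the algebra whose $i$-th parameter is $1$
and whose other parameters vanish. Then $A_1$ is equivalent to $A_0$ by
a bimodule inducing $\sigma$, and so is $A_0$ itself. Composing and
using \ref{plain-one} gives $A_1\cong A_0$, contrary to Lemma
\ref{iso-one}. Thus all $p_i=1$ and $\mathcal B=\mathcal A$, as
required. \qed

\begin{remark}\rm
An individual stable equivalence of Morita type need not come from a
derived equivalence. Derived equivalences of local algebras are shifts
of Morita equivalences, so they induce $\pm1$, whereas every
$L^k(a,b,c,d)$ has an autoequivalence inducing $\sigma$.
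\end{remark}

\section{Algebras with two simple modules}\label{sec-two}

Consider the quiver with a loop $\alpha$ at $1$, a loop $\eta$ at $2$,
and arrows $\beta:1\to2$, $\gamma:2\to1$. Put $y=\beta\gamma$ and
$u=\gamma\alpha\beta$. The algebra $\Lambda^{k,s}(a,b,c)$ is the
quotient of the completed path algebra by the closed ideal of relations
\begin{equation}\label{rel}
\begin{gathered}
\alpha^2=(a+c\alpha)\beta u^{k-1}\gamma,\qquad
\beta\eta=b\,\alpha\beta u^{k-1},\qquad
\eta\gamma=b\,u^{k-1}\gamma\alpha,\\
\gamma\beta=b\,\eta^{s-1},\qquad
\alpha\beta u^{k-1}\gamma=\beta u^{k-1}\gamma\alpha,\qquad u^k=\eta^s.
\end{gathered}
\end{equation}
Here $k\ge1$ and $s\ge2$. We require $k+s\ge4$ if $b\ne0$, and
$ab^3\ne1$ if $(k,s)=(1,3)$.

\subsection{Bases for the algebras}

The relations imply that $\alpha^2\beta$, $\gamma\alpha^2$,
$\beta\eta^2$, $\eta^2\gamma$, $u\eta$ and $\eta u$ vanish. A basis
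consists of $4k$ alternating words in $\alpha,y$, the paths
$\beta u^i,\alpha\beta u^i,u^i\gamma,u^i\gamma\alpha$ ($0\le i<k$), and
$e_2$, $u^i$ ($1\le i\le k$), $\eta^j$ ($1\le j<s$). The Cartan matrix
is $\left(\begin{smallmatrix}4k&2k\\2k&k+s\end{smallmatrix}\right)$.
Write $x^*=\beta u^{k-1}\gamma$, $\omega_1=\alpha x^*$ and
$\omega_2=u^k$. The commutator quotient is spanned by the $k+s+2$
elements
\begin{equation}\label{HH0}
e_1,\ e_2,\ \alpha,\ u^i\ (1\le i\le k),\ \eta^j\ (1\le j<s).
\end{equation}
For $k\ge2$ we have $e_1\Lambda e_1=L^k(a,0,c,d)$, where $d=b^2$ if
$s=2$ and $d=0$ otherwise. For $k=1$ this ring is commutative and
$y^2=0$.

\subsection{Isomorphisms}

Multiplying $\alpha,\beta,\eta$ by scalars $\lambda,\mu,\xi$ with
$w:=(\lambda\mu)^k=\xi^s$ changes the parameters to
\begin{equation}\label{scale2}
(a',b',c')=w^{-1}(\lambda^3a,\ \mu\xi b,\ \lambda^2c).
\end{equation}

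\begin{lemma}\label{iso-two}
Two algebras $\Lambda^{k,s}(a,b,c)$ and $\Lambda^{k,s}(a',b',c')$ admit
an isomorphism preserving the vertices if and only if they satisfy the
conditions of Theorem \ref{thm-two}, with $j(ab^3)=j(a'b'^3)$ replaced
by $ab^3=a'b'^3$. For $a\ne0$, interchanging the vertices turns
$\Lambda^{1,3}(a,1,c)$ into $\Lambda^{1,3}(a^{-1},1,-ca^{-2})$.
\end{lemma}

\begin{proof}
If $p\ne2$, the substitution $\alpha\mapsto\alpha-\frac c2x^*$ removes
$c$. If $p=2$, $k=1$, $s$ is even and $ab\ne0$, scale $b$ to $1$. Then
$c$ is removed by
$$\gamma\mapsto\gamma(1+\tfrac ca\alpha),\qquad
\eta\mapsto\eta+\tfrac ca\eta^2.$$
We claim that otherwise only \eqref{scale2} identifies parameters. The
vanishing of $b$ is detected by $\dim\Lambda/\Lambda e_1\Lambda$, and
the vanishing of $a$ is then detected by the type. Let
$\alpha',\beta',\gamma',\eta'$ be generators satisfying the primed
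relations. We have $\beta'=m\beta$ and $\gamma'=\gamma m'$ for units
$m,m'$ of $e_1\Lambda e_1$.

Let $k\ge2$ and $p=2$. Lemma \ref{iso-one}, applied to $\alpha',y'$,
gives the formulas for $a'$ and $c'$. Since
$\beta\eta'\in F\alpha\beta u^{k-1}$, the element $\eta'$ is a
polynomial in $\eta$, with linear coefficient $\xi$, say. Now
$u'^k=\eta'^s$ gives $w=\xi^s$, and
$\beta'\eta'\gamma'=b'(\alpha'y')^k$ gives $\mu\xi b=b'w$.

Let $k=1$. Write $\alpha'\equiv\lambda\alpha$ modulo the ideal $(y)$,
$y'=(\mu+\mu_1\alpha)y$ and $\eta'=\xi\eta+\xi_1\eta^2+\cdots$. The
relations give
$$\lambda\mu=\xi^s,\quad\lambda^2a=a'\mu,\quad\mu b=b'\xi^{s-1},\quad
\mu_1=(s-1)b'\xi^{s-2}\xi_1.$$
For $p=2$ they also give $\lambda^2c=c'\lambda\mu+a'\mu_1$. Outside the
exceptional case $a'\mu_1=0$, and the claim follows.

It remains to find the orbits of \eqref{scale2}. Any two of the three
characters by which the parameters are multiplied are independent,
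except those of $a,b$ when $(k,s)=(1,3)$. In that case $ab^3$ is
invariant and $c$ can be scaled freely. Otherwise, $a=b=1$ is preserved
precisely when $\theta=\lambda\mu$ satisfies
$\theta^k=\xi^s=\lambda^3$ and $\theta\xi=\lambda^4$; then
$c'=c/\lambda$. Put $\ell=\operatorname{lcm}(k,s)$. Every $\ell$-th root
of unity is the product of a $k$-th and an $s$-th root of unity. So
these equations are solvable if and only if
$\lambda^{4\ell-3\ell/k-3\ell/s}=\lambda^N=1$.

For the last assertion use the generators
$\eta,(a+c\eta)\gamma,\beta,\alpha$ in place of
$\alpha,\beta,\gamma,\eta$.
\end{proof}

\subsection{Tilting complexes}

We need the effect of the mutations on the scalars; compare \cite{Ho}.
Chain maps are written as pairs, with the component in degree $-1$
first.

\begin{lemma}\label{mut}
Let $A=\Lambda^{k,s}(a,b,c)$.
\begin{enumerate}
\item If $k\ge2$, mutation at $1$ replaces $[P_1]$ by $2[P_2]-[P_1]$ and
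gives $\Lambda^{s,k}(-a,-b,-c)$.
\item Mutation at $2$ replaces $[P_2]$ by $[P_1]-[P_2]$. It gives $A$
again, unless $(k,s)=(1,3)$ and $ab\ne0$. In that case it replaces
$\lambda=ab^3$ by $\lambda/(\lambda-1)$, and preserves the vanishing of
$c$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The new summand is $P_1\to P_2^2$, with differential
$\binom\gamma{\gamma\alpha}$. Put
$$\alpha'=\left(\alpha,\begin{pmatrix}0&1\\0&0\end{pmatrix}\right),\quad
\beta'=\binom01,\quad\gamma'=(\eta,\ -bu^{k-1}),\quad\eta'=u.$$
Then $u'=\eta$, $\gamma'\beta'=-b\eta'^{k-1}$ and
$\eta'\gamma'=-bu'^{s-1}\gamma'\alpha'$. The homotopy $\beta$ gives
$\beta'\eta'=-b\alpha'\beta'u'^{s-1}$. The homotopy
$(\beta u^{k-1},0)$ gives $\beta'u'^{s-1}\gamma'=-(x^*,0)$. Since
$\alpha'^2=(\alpha^2,0)$, the other relations follow.

(2) The new summand is $\beta:P_2\to P_1$. Put
$z=b(\alpha y)^{k-1}\alpha$, so that $z\beta=\beta\eta$. Take
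$\alpha'=\alpha$, $\beta'=y-bz^{s-1}$, $\gamma'=1$ and $\eta'=(\eta,z)$.
The second, third and fifth relations of \eqref{rel} hold directly. The
homotopies $\gamma$ and $u^{k-1}\gamma\alpha$ give
$\gamma'\beta'=-b\eta'^{s-1}$ and $u'^k=-\eta'^s$. Rescaling $\eta'$
removes these signs and multiplies $b$ by an $s$-th root of $-1$, which
we take to be $1$ if $p=2$.

We have $y'=y-bz^{s-1}$. The first relation is unchanged if $k\ge2$,
since then $\alpha z=z\alpha=z^2=0$. For $k=1$ we have
$y'=y-b^s\alpha^{s-1}$. This equals $y$ if $b=0$ or $s\ge5$. For $s=4$
the new parameters are $a$ and $c+a^2b^4$. For $s=3$ they are
$a/(1-\lambda)$ and $c/(1-\lambda)^2$. Now apply Lemma \ref{iso-two}.
\end{proof}

\subsection{The deformation}

Let $A=\Lambda^{k,s}(a,b,c)$, and let $\cO$ have variables $\nu$, $b_0$,
$t_i$ ($1\le i<k$) and $z_j$ ($1\le j<s$). Put $\tilde b=b+b_0$,
$g(T)=\prod_j(T-z_j)$ and $\nu'=\tilde bg(0)$. Define $\tA$ by
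\begin{gather*}
\alpha^2=\nu\alpha+(a+c\alpha)\beta\varphi(u)\gamma,\qquad
\beta\eta=\tilde b\,\alpha\beta\varphi(u),\qquad
\eta\gamma=\tilde b\,\varphi(u)\gamma\alpha,\\
\gamma\beta=\tilde b\,g(\eta),\qquad
\alpha\beta\varphi(u)\gamma=\beta\varphi(u)\gamma\alpha,\qquad
u\varphi(u)=\eta g(\eta).
\end{gather*}
It has the following irreducible representations over $K$.
$$\begin{array}{c|c|l}
\text{character}&\text{dimension vector}&\text{description}\\ \hline
\chi_1,\chi_2&(1,0)&\alpha=0,\ \nu\\
\chi_3,\chi_4&(1,1)&\text{see below}\\
\psi_i&(2,1)&\alpha,y\text{ a standard pair},\ \eta=0\\
\zeta_j&(0,1)&\eta=z_j
\end{array}$$
For dimension vector $(1,1)$ the equations are
$$y=\tilde bg(\eta),\qquad\eta=\tilde b\alpha\varphi(\alpha y),\qquad
\alpha^2=\nu\alpha+(a+c\alpha)y\varphi(\alpha y).$$
The first two determine $y,\eta$ as power series in $\alpha$. By our
restrictions on the parameters, the third reduces modulo $\fm$ to a unit
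times $\alpha^2$. It thus defines a ring $Z_1=\cO\oplus\cO\alpha$ with
$Z_1/\fm Z_1=F[\alpha]/(\alpha^2)$. Its two roots are distinct, since
$\alpha=0$ is a simple root when all $t_i,z_j$ are set to zero. At both
roots $y\ne0$, for otherwise $\alpha\in\{0,\nu\}$ and
$g(\tilde b\alpha\varphi(0))=0$.

The squares of the degrees add up to $9k+s=\dim A$. So $\tA$ is a
separable deformation, with $\mathcal L_A=\mathcal L^{k,s}$. The
abelianization $Z_0$ of $e_1\tA e_1$ is spanned by $1,\alpha,y,\alpha y$
and has four distinct characters. It is therefore free on these elements
and embeds in $K^4$. Hence Lemma \ref{matrices} applies to
$\Gamma_0=e_1\tA e_1$ and $x=\alpha$. Put $V_i=\tr(e_i\tA e_i)$. The
\emph{linear part} of a trace vector consists of its values at
$\chi_1,\dots,\chi_4$.

\subsection{Recovering the algebra}

\begin{prop}\label{recover}
Let $B$ have a separable deformation with $D_B=D_A$ and $V_B=V_A$.
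Assume that $B=\Lambda^{k,s}(a',b',c')$, or else that $k=1$,
$\dim B/[B,B]=s+3$ and $e_1Be_2$ is not a semisimple bimodule. Then
$A\cong B$ by an isomorphism preserving the vertices.
\end{prop}

\begin{proof}
Put $\Gamma=e_1\tB e_1$. Since $V_A=\tr\Gamma+\tr(e_2\tB e_2)$, some
$\alpha_0\in\Gamma$ agrees with $\alpha$ at $\chi_1,\chi_2$.

\emph{Step 1: $\tr\Gamma\subseteq V_1$.} By \eqref{HH0}, the vectors in
$V_A$ vanishing at all $\zeta_j$ are spanned by the trace vectors of
$e_1,\alpha$, the $u^i$ and $g(\eta)$. They include $\tr\Gamma$. As
$\tr y=\tilde b\tr g(\eta)$, we are done if $b\ne0$.

Let $b=0$, and let $G=y/b_0\in K^4$. The elements $1,\alpha,G,\alpha G$
are a basis of a subring of $K^4$, in which
$$\alpha^2\equiv\nu\alpha,\qquad G^2\equiv g(0)G\pmod{b_0}.$$
Modulo $b_0$, the linear parts of $\Gamma$ form a subalgebra contained
in the span of $1,\alpha,G$. The image of $\alpha_0$ is
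$\alpha+\lambda G$ for some $\lambda\in\cO/(b_0)$. The coefficients of
$\alpha G$ in its square and cube must vanish, so
$$2\lambda=0,\qquad3\lambda(\nu+\lambda g(0))=0.$$
Since $g(0)$ does not divide $\nu$, we get $\lambda=0$ in every
characteristic. Multiplying by $\alpha_0$ now shows that the coefficient
of $G$ in any element of $\Gamma$ is divisible by $b_0$. Hence
$\tr\Gamma\subseteq V_1$.

\emph{Step 2: the arrows $\beta',\gamma'$.} For $\beta'\in e_1\tB e_2$
and $\gamma'\in e_2\tB e_1$, the linear part of $\beta'\gamma'$ is
$(\lambda+\lambda_1\alpha)y$ with $\lambda,\lambda_1\in\cO$. We claim
that $\lambda$ is a unit for some choice. Suppose not.

By hypothesis there is an element $n=m\beta'\gamma'$ or
$n=\beta'm\gamma'$, with $m$ in the radical of $\Gamma$ or of
$e_2\tB e_2$, such that $n^k$ reduces to a non-zero socle element of
$B$. In the first case of the hypothesis take a lift of
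$\alpha\beta\gamma$; in the second use the symmetrizing form. The values
of $m$ at $\chi_3,\chi_4$ lie in $\rad Z_1$. So the linear part of $n$
lies in $\fm y+\fm\alpha y$, and by Lemma \ref{matrices}(1)
$$\tr n\in\fm V_2+\Delta R.$$
Now $V_2\cong e_2\tA e_2$ is a ring under componentwise multiplication.
We have $\Delta t^i=\tr((u^2-\gamma\alpha^2\beta\gamma\beta)u^i)$ and
$\gamma\alpha^2\beta\in\fm\tA$. Thus $\tr n\in\fm V_2+u^2V_2$. As $n$
has rank at most $1$ in each representation and $u^{2k}=0$ in $A$, we
get $\tr(n^k)=(\tr n)^k\in\fm V_2$. This contradicts
$V_B/\fm V_B=B/[B,B]$, and proves the claim.

\emph{Step 3: the isomorphism.} With this choice, the linear parts of
$\alpha_0$ and $\beta'\gamma'$ generate $Z_0$. So we can choose
$\alpha'\in\Gamma$, and multiply $\beta'$ on the left by an element of
$\Gamma$, so that $\alpha'$ and $y'=\beta'\gamma'$ have the linear parts
of $\alpha$ and $y$. Since $\det y'=0$, Lemma \ref{matrices} allows us
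to assume that they form a standard pair. Every word in $\alpha',y'$
then has the same trace vector as the corresponding word in $\alpha,y$.

Write $\tr\eta=v_1+v_2$ with $v_i\in\tr(e_i\tB e_i)$. The vector
$v_1\in V_1$ vanishes at $\chi_1,\chi_2$. Since
$e_1\tA e_1/(y)=\cO[\alpha]/(\alpha^2-\nu\alpha)$, it is a combination
of trace vectors of words containing $y$. The corresponding words in
$\alpha',\beta',\gamma'$ can be rotated into $e_2\tB e_2$. So there is
$\eta'\in e_2\tB e_2$ with $\tr\eta'=\tr\eta$. The elements
$\alpha',\beta',\gamma',\eta'$ lie in the radical and realize the
representations in the table. They therefore satisfy the relations of
$\tA$, and Lemma \ref{recognize} applies.
\end{proof}

\subsection{Proof of Theorem \ref{thm-two}}

By Lemmas \ref{iso-two} and \ref{mut}, the stated conditions imply
derived equivalence. Here we use that $\lambda\mapsto1/\lambda$ and
$\lambda\mapsto\lambda/(\lambda-1)$ generate a group whose orbits are
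the fibres of $j$.

Conversely, let $M$ be a stable equivalence of Morita type between
$A=\Lambda^{k,s}(a,b,c)$ and another member $B$ of the family. By
Proposition \ref{known} and Lemma \ref{mut}(1), we may assume that
$B=\Lambda^{k,s}(a',b',c')$ and $k\le s$. Proposition \ref{invariant}
and Lemma \ref{isometries} give $\Theta=I$ or $I\rho$, and
$D_B=ID_AU$.

Send $[P_1]$ to $(2,0)$ and $[P_2]$ to $(1,1)$. The Cartan form becomes
$km^2+sn^2$ on $\{(m,n)\in\Z^2:m\equiv n\bmod2\}$. Let $\mathcal U$ be
the group generated by the sign changes of $m,n$ and, if $k=s$, their
interchange. By Lemma \ref{mut}, its elements are realized by shifts and
mutations within the family. Inspection of the shortest vectors shows
that $\mathcal U$ is the full isometry group unless $s=3k$, when the
lattice is hexagonal.

\subsubsection{Case $k=1$, $s\ne3$}
Here $\Theta=I$ and $U\in\mathcal U$. By Section \ref{tilting},
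Proposition \ref{recover} and Lemma \ref{mut}, we have $A\cong B$
preserving the vertices. Lemma \ref{iso-two} gives the conditions.

\subsubsection{Case $(k,s)=(1,3)$}
Again $\Theta=I$. If $A$ and $B$ are of quaternion type, all twelve
isometries are realized within the family by shifts, mutation at $2$ and
interchanging the vertices. Proposition \ref{recover} and Lemmas
\ref{iso-two} and \ref{mut} give condition (3).

For the other types, Proposition \ref{known} leaves only the possibility
$A=\Lambda^{1,3}(1,0,c)$, $B=\Lambda^{1,3}(0,1,c')$ to be excluded. Up
to shifts and interchanging the vertices, the twelve isometries are
realized by $B$, its mutation at $2$, and its mutation at $1$. The last
has summands $T_1=(\gamma:P_1\to P_2)$ and $T_2=P_2$, with
$\Hom(T_2,T_1)=F[\eta]/(\eta^2)$. In each resulting algebra $B'$, the
radical of the center acts non-trivially on $e_1B'e_2$, and hence on its
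dual $e_2B'e_1$: use the central element $\alpha+\eta$. Proposition
\ref{recover} gives $A\cong B'$ for one of them. But the radical of the
center of $A$ annihilates $e_1Ae_2$, a contradiction.

\subsubsection{Case $k\ge2$}
First we show $U\in\mathcal U$ also when $s=3k$. The projectives of $B$
give two shortest vectors at an angle of $60^\circ$. Their
$m$-coordinates cannot have opposite signs, since up to a common sign
they form a row of $D_B$. So, up to sign changes, they are $(2,0)$ and
$(1,1)$. They occur in this order, since otherwise the first column of
$D_B$ would have entries at most $1$ and $e_1Be_1$ would be commutative.

Let $\mathcal G$ be the group induced by $\mathcal U$ on
$\operatorname{coker}C$. Put $\psi=2[S_1]+[S_2]$ and $\zeta=[S_2]$. Then
$[P_1]=2k\psi$ and $[P_2]=k\psi+s\zeta$. Elements of $\mathcal G$ send
$[S_1]=(\psi-\zeta)/2$ to some $(\pm\psi\pm\zeta)/2$. None of these is
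congruent to $[S_1]-k\psi$, because $k,s\ge2$. Thus
$\sigma\notin\mathcal G$.

If $[M]\in\mathcal G$, it follows that $\Theta=I$, and we conclude
$A\cong B$, preserving the vertices, as in the first case. Otherwise
$[M]\in\mathcal G\sigma$, and it suffices to construct an
autoequivalence of $A$ inducing $\sigma$.

Apply Lemma \ref{twist} to $A_0=\Lambda^{k,s}(0,0,0)$, $x=\alpha$ and
the family over $F_0[a,b,c]$. We grade by the abelian group generated by
the arrows subject to $k\deg u=s\deg\eta$. Define homomorphisms $f,h$ on
this group by
$$\begin{array}{c|cccc|ccc}
&\alpha&\beta&\gamma&\eta&a&b&c\\ \hline
f&1&-1&0&0&3&-1&2\\
h&0&1/k&0&1/s&-1&1/k+1/s-1&-1
\end{array}$$
For small $\varepsilon>0$, the map $h+\varepsilon f$ is negative on
$a,b,c$ and positive on cycles. Basis paths have $h\le1$. In
$\mathcal B$, express each relation of $A_0$ as a combination of basis
paths, with homogeneous coefficients vanishing at the origin.

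All relations but $\alpha^2$ have $h>0$, so their coefficients are
powers of $b$. Comparing $f$ shows that the last two relations of
\eqref{rel} are unchanged, and that the three relations involving $b$
are changed only by constant factors on the right. Computing
$\beta\eta\gamma$ and $\gamma\beta\eta$ in two ways shows that these
constants agree. For $\alpha^2$, comparing $f$ shows that each
coefficient involves $a$ or $c$, so only $x^*$ and $\omega_1$ occur.
Their coefficients have $h=-1$, and $f=3$ and $f=2$ respectively. Hence
$$\mathcal B=\Lambda^{k,s}(p_1a,\ p_2b,\ p_3c+p_4ab),\qquad
p_i\in F_0,$$
where $p_4=0$ unless $k=s=2$.

Invariance of the type gives $p_1p_2\ne0$. For $p\ne2$, Lemma
\ref{iso-two} now shows that we have an autoequivalence. Let $p=2$, so
$p_1=p_2=1$. If $p_3=0$, composing two twists gives an equivalence
between $\Lambda^{k,s}(0,0,1)$ and $A_0$ inducing the identity. These
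algebras would then be isomorphic, contrary to Lemma \ref{iso-two}. So
$p_3=1$.

Finally let $k=s=2$, and let $M'$ be the twist between
$A'=\Lambda^{2,2}(1,1,0)$ and $B'=\Lambda^{2,2}(1,1,p_4)$. Write
$\End_{A'}(M')=B'\oplus Q$ and $e=e_1$. By the last assertion of Lemma
\ref{twist}, $Qe$ is a sum of copies of $B'e$, and $eQ$ of $eB'$. So $Q$
is a sum of copies of $B'e\otimes eB'$, and
$\End_{eA'e}(eM'e)=eB'e\oplus eQe$ with $eQe$ projective. The same holds
on the other side. Thus $eM'e$ satisfies $(*)$ for $L^2(1,0,0,1)$ and
$L^2(1,0,p_4,1)$. Theorem \ref{thm-one} gives $p_4=0$, which completes
the proof. \qed

\section{Algebras with three simple modules}\label{sec-three}

Consider the quiver with arrows $\beta:0\to1$, $\gamma:1\to0$,
$\delta:1\to2$, $\eta:2\to1$, and put $x=\gamma\beta$, $y=\delta\eta$.
For $d\ne0,1$ the algebra $A=Q(3\mathcal A)_1^{2,2}(d)$ has the
relations
$$\beta(x-y)=0,\quad(x-y)\gamma=0,\quad\eta(x-dy)=0,\quad
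(x-dy)\delta=0.$$
They imply $\beta y\delta=0$ and $\eta x\gamma=0$. The dimension is
$20$, and the commutator quotient is spanned by
$e_0,e_1,e_2,x,y,x^2$. The relations are homogeneous and there are no
multiple arrows, so isomorphisms preserving the vertices preserve $d$.
Reflecting the quiver and rescaling also preserves $d$.

\subsection{Tilting complexes}

Mutation at $0$ has the new summand $\gamma:P_0\to P_1$. Take
$\beta'=1$, $\gamma'=x-y$, $\delta'=-\delta$ and $\eta'=\eta$. Then
$x'-y'=x$ is annihilated by $\beta'$ and $\gamma'$ up to homotopy, and
$x-dy=x'-(1-d)y'$. The new parameter is $1-d$. By symmetry the same
holds at $2$.

Mutation at $1$ has the new summand $\binom\beta\eta:P_1\to P_0\oplus
P_2$. Take
$$\gamma'=\binom10,\quad\delta'=\binom01,\quad
\beta'=(\beta\gamma,\ -\beta\delta),\quad
\eta'=(-\eta\gamma,\ d\eta\delta).$$
Direct multiplication gives $\beta'(x'-y')=0$ and
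$\eta'(x'-d^{-1}y')=0$. The other two relations hold by the homotopies
$\gamma$ and $-\delta$. The new parameter is $d^{-1}$.

The Cartan matrix is four times the Gram matrix of the fundamental
weights of type $A_3$, and the three mutations act as the simple
reflections. Together with the shift they generate the full isometry
group $\{\pm1\}\times\mathfrak S_4$.

\subsection{Proof of Theorem \ref{thm-three}}

The mutations show that $j(d)=j(d')$ implies derived equivalence.

For the converse take $\cO=F[[\varepsilon,\varepsilon']]$. Define $\tA$
by replacing $x-y$ by $x-y-\varepsilon$ and $x-dy$ by
$x-dy-\varepsilon'$ in the relations. For every interval in
$\{0,1,2\}$ there is an irreducible representation of dimension $1$ at
each of its vertices. On the intervals $[0,1]$, $[1,2]$, $[0,2]$ the
values of $(x,y)$ are $(\varepsilon,0)$, $(0,-\varepsilon'/d)$ and the
solution of $x-y=\varepsilon$, $x-dy=\varepsilon'$. Counting dimensions
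shows that $\tA$ is a separable deformation.

The lattice $\mathcal L_A$ is the cycle lattice of the complete graph on
four vertices. It is spanned by four vectors of norm $3$ with mutual
inner products $-1$. In a primitive embedding in $\Z^6$, two of these
cannot have equal supports, since their sum would be twice a vector of
norm $1$. So any two supports meet in one coordinate, with opposite
signs, and no coordinate belongs to three supports. This determines the
embedding up to a signed bijection.

Let $B$ be a member of the family which is stably equivalent of Morita
type to $A$. By Proposition \ref{invariant} and Section \ref{tilting},
after shifts and mutations we may assume $D_B=D_A$ and $V_B=V_A$. Lift
the arrows of $B$ to $\tB$, and denote the two cycles by $x',y'$. The
vector $\tr x'$ is supported on $[0,1]$ and $[0,2]$. Our basis of $V_A$
therefore gives $\tr x'=\tr(\lambda x+\lambda_1x^2)$ with coefficients
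in $\cO$. Similarly $\tr y'=\tr(\mu y+\mu_1y^2)$. The trace vectors of
the idempotents and of $x',y',x'^2$ generate $V_A$, so $\lambda$ and
$\mu$ are units. Multiplying $\gamma'$ and $\delta'$ by suitable
invertible power series in $x'$ and $y'$, we obtain $\tr x'=\tr x$ and
$\tr y'=\tr y$. The relations of $\tA$ now hold in every irreducible
representation of $K\tB$. By Lemma \ref{recognize}, $A\cong B$
preserving the vertices. As the mutations preserve $j$, the theorem
follows. \qed

\subsection{Proof of Theorem \ref{main}}

Derived equivalence implies stable equivalence of Morita type. For the
converse, Proposition \ref{known} leaves three families, and these are
covered by Theorems \ref{thm-two}, \ref{thm-one} and \ref{thm-three}.
\qed

\end{document}
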